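\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hy}{\mathrm{hy}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}

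\title[Closed Invariant Subspaces on the Drinfeld Upper Half Space]{Closed Invariant Subspaces for Equivariant Vector Bundles on the Drinfeld Upper Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed $\GL_{d+1}(K)$-invariant subspaces in the sections of a homogeneous vector bundle over the Drinfeld upper half space. The bundle and the non-archimedean local field $K$ are arbitrary. Every such subspace is generated by the Laurent polynomial sections it contains, and the spaces of Laurent polynomial sections which occur are characterized by a three-term relation. As an application we find all closed invariant subspaces of the graded pieces in the filtration of Orlik and Linden.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a non-archimedean local field $K$ with residue characteristic $p$ and an integer $d\geq 1$. Put $n=d+1$, $\bG=\GL_{n,K}$ and $G=\GL_n(K)$. Removing the $K$-rational hyperplanes from $\BP^d=\BP^d_K$ leaves a rigid analytic Stein space $\CX$, the Drinfeld upper half space. For every $\bG$-equivariant vector bundle $\CE$ on $\BP^d$, the group $G$ acts on the Fr\'echet space $V=H^0(\CX,\CE)$.

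For $p$-adic $K$ these representations were studied by Morita \cite{Mo} when $d=1$, by Schneider and Teitelbaum \cite{ST1} when $\CE=\Omega^d$, and by Orlik \cite{Or} in general. Linden removed the restriction on the characteristic. His main theorem \cite[Thm.\ A]{Li1} gives a chain of closed invariant subspaces $V=V^d\supset\ldots\supset V^0=H^0(\BP^d,\CE)$ and extensions
\begin{equation}\label{eq:linden}
0\longrightarrow H^j(\BP^d,\CE)'\otimes v_j\longrightarrow (V^j/V^{j-1})'_b\longrightarrow \CF_j\longrightarrow 0. \tag{$*$}
\end{equation}
Here $v_j$ is a smooth generalized Steinberg representation, and $\CF_j$ is induced from the Steinberg representation of $\GL_j(K)$ and a completion of
\[
\widetilde H_j=\Ker\big(H_j\to H^j(\BP^d,\CE)\big),\qquad\text{where } H_j=H^j_{\BP^{d-j}}(\BP^d,\CE)
\]
is algebraic local cohomology.

This leaves open which other closed invariant subspaces exist and how the graded pieces are glued. For $p$-adic $K$, the irreducible constituents can be obtained from the work of Orlik and Strauch \cite{OS}. The extensions between them were determined by Breuil and Qian \cite{BQ} for the bundles $\Omega^i$ and their analogues in the holomorphic discrete series, after work of Schraen \cite{Sc} on $\GL_3(\mathbb{Q}_p)$. In positive characteristic, Linden \cite{Li2} constructed left exact analogues of the Orlik--Strauch functors, and he points out that no theory of admissible representations is available. Moreover $V$ can have infinite length there, as the iterated Frobenius pullbacks inside $\CO(\CX)$ show.

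We determine the whole lattice of closed invariant subspaces, for every $\CE$ and every $K$. Let $X_1,\ldots,X_n$ be the coordinates and $U=\{X_1\cdots X_n\neq0\}\subset\BP^d$. The algebraic sections $\CE(U)\subset V$ are vector valued Laurent polynomials. They form a module over the hyperalgebra $\hy=\mathrm{Dist}(\bG)$ with finite-dimensional weight spaces. Let $u,\bar u\in G$ be the transvections $X_2\mapsto X_1+X_2$ and $X_1\mapsto X_1+X_2$. We call a $\hy$-submodule $N\subset\CE(U)$ a \emph{Manin submodule} if it is stable under the group $S_n$ of permutation matrices and satisfies the three-term relation
\begin{equation}\label{eq:manin}
uN\subset N+\bar uN \tag{M}
\end{equation}
in the space of rational sections of $\CE$. This notion does not involve the topology of $K$.

\begin{thmA}\label{thmA}
Let $K$ be a non-archimedean local field and $\CE$ any $\bG$-equivariant vector bundle on $\BP^d$. Then $W\mapsto W\cap\CE(U)$ is an isomorphism from the lattice of closed $G$-invariant subspaces of $H^0(\CX,\CE)$ onto the lattice of Manin submodules of $\CE(U)$. The subspace which corresponds to $N$ is equal to each of the following:
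\begin{enumerate}
\item the closed span $W(N)$ of the $G$-translates of $N$,
\item the set of $f$ such that all Laurent coefficients of all translates $gf$ lie in $N$,
\item the set of $f$ such that, for all $\xi\in N^\perp$, all residues of the $d$-form $\langle f,\xi\rangle$ vanish.
\end{enumerate}
\end{thmA}

Laurent expansions and residues refer to the chambers of the Bruhat--Tits building. The space $N^\perp$ is the orthogonal complement of $N$ in $\CE^\dagger(U)$, where $\CE^\dagger=\CE^\vee\otimes\Omega^d$. See Section \ref{sec:1} for the definitions.

Theorem \ref{thmA} is a reduction to algebra, and we do not attempt to list the $\hy$-submodules. Already for $\CE=\CO\otimes E$, such a list would include the submodules of an arbitrary finite-dimensional $\bG$-module $E$. On the graded pieces of Linden's filtration, however, condition \eqref{eq:manin} can be solved completely.

\begin{thmA}\label{thmB}
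Let $1\leq j\leq d$.
\begin{enumerate}
\item The ordered set of closed invariant subspaces of $V^j/V^{j-1}$ is isomorphic to the set of pairs $(Y,Y')$ of $\hy$-submodules of $H_j$ with $Y\subset Y'\cap\widetilde H_j$ and $\dim Y'/Y<\infty$, ordered componentwise.
\item For $Y\subsetneq Y'\subset\widetilde H_j$, the subquotient between $(Y,Y)$ and $(Y',Y')$ is topologically irreducible if and only if $Y'/Y$ is simple and infinite-dimensional.
\item The extension \eqref{eq:linden} does not split unless $H^j(\BP^d,\CE)=0$.
\end{enumerate}
\end{thmA}

Since $N\mapsto N^\perp$ preserves Manin submodules (Lemma \ref{lem:perp}), we also obtain a duality.

\begin{corA}\label{corC}
The lattices of closed invariant subspaces of $H^0(\CX,\CE)$ and of $H^0(\CX,\CE^\vee\otimes\Omega^d)$ are anti-isomorphic.
\end{corA}

We describe the individual sections. In the first we show that $W\cap\CE(U)$ is always a Manin submodule and that $W(N)\cap\CE(U)=N$. Relation \eqref{eq:manin} is modelled on the relations between modular symbols \cite{Ma,AR}. The use of weight vectors, of residues on chambers and of the filtration by the number of poles goes back to \cite{ST1}.

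In the second section we prove that (1) and (3) define the same space. For $p$-adic $K$ and the subspace of exact forms in $\Omega^d(\CX)$, this is due to Schneider and Teitelbaum \cite[\S 7]{ST1}.

The third section contains the main point, namely that every closed invariant subspace is of the form $W(N)$. In characteristic $p$ we apply the projectors onto the weights in a fixed class modulo $p^r$. They do not converge on $V$ as $r\to\infty$, but the Cartier operator shows that, for each seminorm, the divergence is controlled by finitely many residues. This argument uses neither \eqref{eq:linden} nor any notion of admissibility. In characteristic $0$ we rely on \cite{Or,OS}. The last section deduces Theorem \ref{thmB}.

\subsection*{Notation and Conventions}

We fix a uniformizer $\pi$ and write $[n]=\{1,\ldots,n\}$ and $G_0=\GL_n(\CO_K)$. The diagonal torus of $G$ is $T$, and $R$ is the group of lower unitriangular matrices. A weight is an element $\lambda\in\BZ^n$, viewed as a character of $T$, and $|\lambda|=\sum|\lambda_i|$. The action on linear forms is $gX_j=\sum_i g_{ij}X_i$. Thus the elementary matrix $u_{ij}(c)$ sends $X_j$ to $X_j+cX_i$, and $u=u_{12}(1)$, $\bar u=u_{21}(1)$. Its Taylor series is written $\sum_m c^m x_{ij}^{(m)}$ with $x_{ij}^{(m)}\in\hy$.

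On a given affinoid of $\CX$, the orbit maps $g\mapsto gf$, for $f\in V$, are represented by their Taylor series on a neighbourhood of $1$ which is independent of $f$ \cite[\S 2.3]{Li1}. Hence closed invariant subspaces are $\hy$-stable, and continuous $G$-maps between closed subquotients are $\hy$-linear.

We use the following facts from \cite[I.7.15, II.1.20]{Ja}. If a smooth connected subgroup of $\bG$ acts rationally on a vector space, then each of its elements acts on any given finite set of vectors like some element of its hyperalgebra. In particular $\hy$-submodules of $\CE(U)$ are sums of weight spaces. Their finite-dimensional subquotients are $\bG$-modules.

From now on duals carry the weak topology. By the Hahn--Banach theorem, closed subspaces of $V$ and of $V'$ correspond to each other via annihilators.

\section{Laurent Polynomial Sections}\label{sec:1}

We first reduce to a convenient class of bundles. The centre of $\bG$ decomposes $\CE$, and all subspaces under consideration decompose along with it. So we may suppose that it acts by one character. For $k\gg0$ the bundle $\CE^\vee(k)$ is globally generated, so that $\CE$ is an equivariant subbundle of $\CO(k)\otimes E$ for a finite-dimensional $\bG$-module $E$. After enlarging $E$ inside a sum of regular representations, it is defined over the prime field.

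Then $H^0(\CX,\CE)$ is a closed invariant subspace for the larger bundle, and its Laurent polynomial sections are $\CE(U)$. Moreover the orthogonal complement of $N\subset\CE(U)$ for the larger bundle maps onto $N^\perp$. For Theorem \ref{thmA} and Lemma \ref{lem:perp} it thus suffices to treat
\[
\CE=\CO(k)\otimes E,\qquad A:=\CE(U)=K[X_1^{\pm1},\ldots,X_n^{\pm1}]_k\otimes E=\bigoplus_\lambda A_\lambda .
\]
We assume this from now on. In this section $k$ is any integer, so that $\CE^\dagger$ has the same shape.

By partial fractions, $K[G]A$ is the space of all rational sections with poles along $K$-rational hyperplanes. It is dense in $V$.

\subsection{The Three-Term Relation}

Put $\rho_i=|\pi|^{(n-i)/n}$ and let $\CC$ be the affinoid defined by $|X_i/X_n|=\rho_i$ for all $i$. In a non-zero linear form over $K$, exactly one term has maximal absolute value on $\CC$. We call it \emph{dominant}. In particular $\CC\subset\CX$, and every $f\in V$ has a Laurent expansion $f|_\CC=\sum_\lambda f_\lambda$ with \emph{Laurent coefficients} $f_\lambda\in A_\lambda$.

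The upper Iwahori subgroup $I$ is generated by $T\cap G_0$ and the $u_{ij}(c)$ with $|c|\rho_i<\rho_j$. It preserves $\CC$, and the Taylor series of these $u_{ij}(c)$ converge in the operator norm on $\CE(\CC)$. Hence, for $g\in I$ and finitely many $a\in A$, there is a sequence $x_m\in\hy$ such that
\begin{equation}\label{eq:iwahori}
x_ma\longrightarrow ga\quad\text{in }\CE(\CC)\text{, for each of these }a.
\end{equation}

\begin{lemma}\label{lem:split}
Let $N\subset A$ be an $S_n$-stable $\hy$-submodule and $a\in N$. Then $ua=a_1+\bar ua_2$ with $a_1\in A$ and $a_2\in N$.
\end{lemma}

\begin{proof}
We have $\bar u^{-1}u=u^{-1}w$, where $w$ is the monomial matrix with $X_1\mapsto-X_2$ and $X_2\mapsto X_1$. The series $\sum_m(-1)^mx_{12}^{(m)}wa$ has terms in $N$, and it converges $X_1$-adically to $u^{-1}wa$. For a sufficiently long partial sum $a_2$, the section $u^{-1}wa-a_2$ has no pole along $X_1=0$. Thus $ua-\bar ua_2$ has no pole along $X_1+X_2=0$, and it lies in $A$.
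\end{proof}

\begin{proposition}\label{prop:manin}
\begin{enumerate}
\item For a closed invariant $W\subset V$, the space $W\cap A$ is a Manin submodule.
\item For a Manin submodule $N$ we have $K[G]N=K[I]N$, and all Laurent coefficients of elements of $W(N)$ lie in $N$. In particular $W(N)\cap A=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma \ref{lem:split} to $W\cap A$ and note that $a_1\in W$.

For (2), conjugating \eqref{eq:manin} by monomial matrices gives $u_{ij}(c)N\subset N+u_{ji}(c^{-1})N$ for all $c\neq0$. One of $u_{ij}(c)$ and $u_{ji}(c^{-1})$ belongs to $I$, so $u_{ij}(c)N\subset K[I]N$ in either case. For $w=(i,i+1)$ we have $I=(I\cap wIw)\,u_{i,i+1}(\CO_K)$, and therefore
\[
wIN\subset I\,u_{i+1,i}(\CO_K)N\subset K[I]N.
\]
The group $G$ is generated by $I$, these transpositions, and a monomial matrix normalizing $I$. Hence $K[I]N$ is $G$-stable. The remaining assertions follow from \eqref{eq:iwahori} and the continuity of $f\mapsto f_\lambda$.
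\end{proof}

In particular, sums and intersections of Manin submodules are Manin submodules.

\subsection{Residues}

For a tuple $y=(y_1,\ldots,y_j)$ of non-zero linear forms, put $\omega_y=d\log y_1\wedge\ldots\wedge d\log y_j$. We identify $d$-forms on $\BP^d$ with $n$-forms of degree zero on the affine cone, and define $\res\in\Omega^d(\CX)'$ by $\res(f\omega_X)=f_0$. The \emph{residues} of a form are its values under the translates $g\,\res$. Let $\St\subset\Omega^d(\CX)'$ be the span of these translates.

For a function $\sigma$ on $j$-tuples we write
\[
\delta\sigma(y_0,\ldots,y_j)=\sum_i(-1)^i\sigma(y_0,\ldots,\widehat{y_i},\ldots,y_j).
\]
A \emph{symbol} on a $j$-dimensional space $Z$ of linear forms is an alternating function $\sigma$ on $j$-tuples of lines in $Z$ which vanishes on dependent tuples and satisfies $\delta\sigma=0$. An example is $y\mapsto\omega_y$. For $J\subset[n]$ let $X_J=(X_i)_{i\in J}$, and let $Z_J$ be its span. By the Solomon--Tits theorem, a symbol on $Z_J$ is determined by its values on the tuples $\gamma X_J$ with $\gamma\in R\cap\GL(Z_J)$, cf.\ \cite{AR}.

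\begin{lemma}\label{lem:st}
\begin{enumerate}
\item The representation $\St$ is smooth. Each $s\in\St$ kills $X^a\omega_X$ for $a\neq0$, and every rational form whose denominator is a product of linear forms from a proper subspace.
\item The function $y\mapsto s(\omega_y)$ on $n$-tuples of lines is a locally constant symbol.
\item Sending $s$ to $\gamma\mapsto s(\gamma\omega_X)$ is a $TR$-isomorphism $\St\cong C_c^\infty(R)$. It maps $\res$ to the characteristic function of $R\cap I$.
\item Let $\mu$ be a $T$-invariant linear form on $\St$. If $\mathrm{char}(K)=p$, or if $\mu$ is bounded on $G\,\res$, then $\mu$ is a multiple of $s\mapsto s(\omega_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x_{ij}^{(m)}(X^a\,dX)=\binom{a_j}{m}X^a(X_i/X_j)^m\,dX$. For $m\geq1$ its residue is zero, since $\binom{m-1}{m}=0$. So $\res$ is $I$-invariant. Each $s$ is thus fixed by an open subgroup of $T$, and kills the forms of non-zero weight. The last assertion follows by partial fractions and translation.

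(2) The function is locally analytic, also at dependent tuples. Near each independent tuple it is constant by (1). As these tuples are dense, it is locally constant.

(3) Let $y_i=X_i+\sum_{i'>i}c_{i'i}X_{i'}$. If each $X_i$ is dominant in $y_i$, then $\res(\omega_y)=1$ by $I$-invariance. Otherwise let $i$ be the first index for which this fails. Taking the constant terms of $\prod_l X_l/y_l$ in $X_1,\ldots,X_{i-1}$ successively leaves $\prod_{l\geq i}X_l/y_l$. This involves only positive powers of $X_i$, so $\res(\omega_y)=0$. The same computation applies to any ordering of the variables. Hence, for $w\in S_n$, the form $w\,\res$ is sent to $\pm1_{R\cap wIw^{-1}}$. Since $G=TRS_nI$, the image of $\St$ is $C_c^\infty(R)$. An element of the kernel kills all $\omega_y$ by (2). By (1) it then kills all translates of monomial forms, and these span a dense subspace.

(4) Let $\Omega\subset R\setminus\{1\}$ be compact open. We have to show that $\mu(1_\Omega)=0$. Choose $r\geq1$ such that $\Omega$ is stable under $T\cap(1+\pi^rM_n(\CO_K))$. After partitioning $\Omega$ into subsets with the same property, some off-diagonal entry maps $\Omega$ into a single coset $c(1+\pi^r\CO_K)$, $c\neq0$. Partition further according to the class of this entry modulo $1+\pi^{r+m}\CO_K$. This writes $\Omega$ as a disjoint union of $q^m$ conjugates under $T$ of one set $\Omega_m$, where $q$ is the order of the residue field. Thus $\mu(1_\Omega)=q^m\mu(1_{\Omega_m})$. This vanishes in characteristic $p$. In the bounded case let $m\to\infty$, noting that every compact open set is a disjoint union of $TR$-translates of $R\cap I$.
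\end{proof}

Let $\langle\,,\rangle\colon\CE\times\CE^\dagger\to\Omega^d$ be the natural pairing and $A^\vee=\CE^\dagger(U)$. The pairing $(a,\xi)=\res\langle a,\xi\rangle$ identifies $A^\vee$ with the direct sum of the duals $A^\vee_\lambda:=A_\lambda^*$. For $s\in\St$ and $\xi\in A^\vee$ define $s\cdot\xi\in V'$ by $f\mapsto s\langle f,\xi\rangle$. By Lemma \ref{lem:st} (1),
\begin{equation}\label{eq:sxi}
(s\cdot\xi)(a)=s(\omega_X)\,(a,\xi),\qquad (s\cdot\xi)\circ x=s\cdot(\xi\circ x)\qquad(a\in A,\ x\in\hy).
\end{equation}
For a subspace $D\subset A^\vee$ we write $\St\cdot D$ for the span of the $s\cdot\xi$ with $\xi\in D$. The annihilator of $W(N)$ in $V'$ is denoted by $\Pi(N)$.

\begin{lemma}\label{lem:perp}
If $N$ is a Manin submodule, then so is $N^\perp\subset A^\vee$, and $\St\cdot N^\perp\subset\Pi(N)$.
\end{lemma}

\begin{proof}
Clearly $N^\perp$ is stable under $\hy$ and $S_n$. Let $a\in N$, $\xi\in N^\perp$ and $\eta=\langle a,u\xi\rangle$. By Proposition \ref{prop:manin} (2), $\eta$ is killed by $uw\,\res$ for all $w\in S_n$. By partial fractions and the identity $\omega_X=u\omega_X+\bar u\omega_X$, there are $c,c'\in K$ with
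\[
s(\eta)=c\,s(\omega_X)+c'\,s(u\omega_X)\qquad\text{for all }s\in\St.
\]
Taking $w=1$ gives $c+c'=0$, and $w=(12)$ gives $c'=0$. So $\St$ kills $\langle N,uN^\perp\rangle$, and by symmetry it kills $\langle N,\bar uN^\perp\rangle$. If we write $u\xi=\xi_1+\bar u\xi_2$ as in Lemma \ref{lem:split}, it follows that $\xi_1\in N^\perp$. Hence $N^\perp$ is a Manin submodule. Now Proposition \ref{prop:manin} (2) shows that $\res$, and thus $\St$, kills $\langle W(N),W(N^\perp)\rangle$.
\end{proof}

\section{The Linear Forms Vanishing on $W(N)$}\label{sec:2}

From now on $k\geq0$.

\subsection{The Filtration by the Number of Poles}

The aim of Section \ref{sec:2} is the following result, which says that (1) and (3) in Theorem \ref{thmA} agree.

\begin{theorem}\label{thm:density}
For every Manin submodule $N$, the space $\St\cdot N^\perp$ is dense in $\Pi(N)$.
\end{theorem}

For $J\subset[n]$, let $A_J\subset A$ be spanned by the $X^a\otimes v$ with $a_i\geq0$ for $i\notin J$. Put
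\[
M_J=A_J\Big/\sum_{J'\subsetneq J}A_{J'},\qquad A^j=\sum_{|J|=j}A_J,\qquad A^{-1}=0.
\]
Then $A^j/A^{j-1}=\bigoplus_{|J|=j}M_J$, and $A^d=A$ because $k\geq0$. The module $M_J$ is the degree $k$ part of the local cohomology $H^{|J|}_{(Z_J)}(K[X])$, tensored with $E$. So the stabilizer of $Z_J$ in $\bG$ acts rationally on $M_J$, compatibly with $\hy$ \cite{Ke}. It preserves all $\hy$-submodules.

Let $D_J\subset A^\vee$ consist of the sections without poles along $X_i=0$ for $i\in J$. This is the annihilator of the $A_{J'}$ with $J'\not\supset J$, and it surjects onto the graded dual of $M_J$.

Let $c_0$ bound the absolute values of the entries of the weights of $E$. We call $\lambda$ \emph{generic} if $\max|\lambda_i|>c_0$. Only finitely many weights are not generic. Weight spaces are normed by their monomial bases.

\begin{lemma}\label{lem:idem}
For generic $\lambda$ and $J\subset[n]$, there is $\epsilon_{J,\lambda}\in\hy$ of weight zero which acts on $A_\lambda$ as an idempotent, maps $A_\lambda$ into $A_J$, kills $A_{J',\lambda}$ for $J'\not\supset J$, and induces the identity on $M_{J,\lambda}$. It can be chosen such that its norm on $A_\lambda$ is bounded by a polynomial in $|\lambda|$.
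\end{lemma}

\begin{proof}
We work over the prime field. Let $\hy_0$ be the weight zero part of $\hy$. A simple $\hy_0$-subquotient of $M_{J,\lambda}$ is the $\lambda$-weight space of a simple $\hy$-subquotient $L$ of $M_J$, and it determines $L$ up to isomorphism. Suppose that $L$ also occurs in $M_{J'}$ with $J'\neq J$, say with $i\in J\setminus J'$.

The weights $\nu$ of $M_J$ satisfy $\nu_l\leq c_0$ for $l\in J$ and $\nu_l\geq-c_0$ for $l\notin J$. So the weights of $L$ satisfy $|\nu_l|\leq c_0$ for $l$ in the symmetric difference of $J$ and $J'$. Any other index $l$ lies in $J$ or outside $J'$. Then the transposition $(i,l)$ stabilizes $Z_J$ or $Z_{J'}$, and so it preserves the set of weights of $L$. Hence $L$ has no generic weight, a contradiction.

The image of $\hy_0$ in $\mathrm{End}(A_\lambda)$ contains an idempotent which is $1$ on the simple constituents of $M_{J,\lambda}$ and $0$ on all other simple modules. By the above it has the required properties. Over $\mathbb{F}_p$ its norm is at most $1$.

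Over $\mathbb{Q}$ the algebra $\hy_0$ is finitely generated, and its generators act on $A_\lambda\cong E$ by matrices which are polynomial in $\lambda$. Its image is spanned by the words of length at most $(\dim E)^2$. The three conditions other than idempotence prescribe certain matrix entries to be $0$ or $1$. By Cramer's rule they have a solution $\epsilon$ whose entries have numerators and denominators of polynomial size. Any solution satisfies $\epsilon^3=\epsilon^2$, and we take $\epsilon^2$.
\end{proof}

\subsection{Taylor Expansions on Grassmannians}

Fix $0\leq j\leq d$ and put $J=\{1,\ldots,j\}$, $Z=Z_J$, $M=M_J$ and $\epsilon_\lambda=\epsilon_{J,\lambda}$. Let $H\subset G$ be the subgroup fixing $X_i$ for all $i\notin J$. Then $H=Q\rtimes\GL(Z)$, where $Q\subset R$ consists of the substitutions $X_i\mapsto X_i+\sum_{l\notin J}c_{li}X_l$ for $i\in J$. The group $TH$ acts rationally on $D_J$. We write $\CR^j=K[G]A^j$, and $\Pi^j\subset V'$ for the annihilator of $\CR^{j-1}$. Thus $\Pi^0=V'$ and $\Pi^{d+1}=0$.

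Each basis $y$ of $Z$ gives a \v{C}ech presentation of $M$, and thus a $\hy$-linear map
\[
\iota_y\colon M\longrightarrow\CR^j/\CR^{j-1}.
\]
We abbreviate $\iota=\iota_{X_J}$ and put $\iota_y=0$ for dependent $y$. For $\gamma$ stabilizing $Z$ we have $\gamma\iota_y(m)=\iota_{\gamma y}(\gamma m)$. Computing local cohomology with $j+1$ generators of the ideal $(Z)$ shows that $y\mapsto\iota_y(m)$ is a symbol. Explicitly, let $m$ be the class of $h/(X_1\cdots X_j)^b$ with $h\in K[X]\otimes E$. Write $y_i^{jb}=\sum_{l\in J}h_{il}X_l^b$, where the $h_{il}$ are integral polynomials in $X$ and the coefficients of $y_i$. The transformation law for generalized fractions gives
\begin{equation}\label{eq:fraction}
\iota_y(m)=\frac{\det(h_{il})\,h}{(y_1\cdots y_j)^{jb}}\mod\CR^{j-1}.
\end{equation}
This remains true for dependent $y$.

Let $s\in\St$ and $\xi\in D_J$. By Lemma \ref{lem:st} (1), $s\cdot\xi$ lies in $\Pi^j$, and it kills $g\iota_y(M)$ unless $gZ\in QZ$. For $\gamma\in Q$, translating \eqref{eq:sxi} by an element of $H$ gives
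\begin{equation}\label{eq:basic}
(s\cdot\xi)\big(\gamma\iota_y(m)\big)=s\big(\omega_{\gamma y}\wedge\omega_{X_{[n]\setminus J}}\big)\,(m,\gamma^{-1}\xi).
\end{equation}
For a $\hy$-submodule $Y\subset M$, let $A(Y)\subset A^j$ be the preimage of $\sum_{w\in S_n}wY\subset A^j/A^{j-1}$.

\begin{lemma}\label{lem:layer}
\begin{enumerate}
\item An element of $\St\otimes D_J$ which restricts to zero in $C_c^\infty(R\cap H)\otimes D_J$ defines a linear form in $\Pi^{j+1}$.
\item The space $A(Y)$ is a Manin submodule. In particular $A^j$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
The first factor on the right of \eqref{eq:basic} is a symbol in $y$, so it is determined by $s|_{R\cap H}$. This proves (1). For (2), consider the forms $w(s\cdot\xi)$ with $w\in S_n$ and $\xi\in D_J$ orthogonal to $Y$. They kill $K[G]A(Y)$ by \eqref{eq:basic}, and their common kernel in $A$ is $A(Y)$. So $A(Y)$ is the intersection of $A$ with a closed invariant subspace.
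\end{proof}

For $\ell\in\Pi^j$, let $\ell_{g,y,\lambda}$ be the linear form $m\mapsto\ell(g\iota_y(m))$ on $M_\lambda$.

\begin{proposition}\label{prop:taylor}
For $\ell\in\Pi^j$ there is a finite set of triples $(g,y,s)$, with $g\in S_nQ$, $y$ a basis of $Z$ and $s\in\St$, which has the following property. Let $\xi_{g,y,\lambda}\in D_J\cap A_\lambda^\vee$ be lifts of $\ell_{g,y,\lambda}$, equal to $\ell_{g,y,\lambda}\circ\epsilon_\lambda$ for generic $\lambda$. Then
\begin{equation}\label{eq:series}
\sum_{(g,y,s)}\ \sum_\lambda g\,(s\cdot\xi_{g,y,\lambda})
\end{equation}
converges in $V'$ to an element of $\ell+\Pi^{j+1}$.
\end{proposition}

\begin{proof}
For some $e$, the form $\ell$ is bounded for the supremum norm on the $G_0$-stable affinoid $\CX_e$ on which all unimodular linear forms have absolute value at least $|\pi|^e$ in unimodular coordinates.

\emph{Step 1: the symbols $y\mapsto\ell(g\iota_y(m))$, for $g\in G_0$ and $m\in M$, span a finite-dimensional space of locally constant symbols.}
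Let each $y_i$ vary in a ball of radius $|\pi|^{e+1}$ of unimodular forms. By \eqref{eq:fraction}, our function is a convergent power series on the product of these balls. This product contains a basis $y$. For $\gamma\in\GL(Z)$ we have $\iota_{\gamma y}(m)=\gamma\iota_y(\gamma^{-1}m)$. As $\iota_y$ is $\hy$-linear, the Taylor series of our function at $y$ is constant. So the function is constant on the whole product, which proves the claim.

Choose a basis $(\sigma_\nu)$ of this space and unimodular tuples $y^\nu$ with $\sigma_\nu(y^{\nu'})=\delta_{\nu\nu'}$. Each $\sigma_\nu$ vanishes near the dependent tuples, so it has compact support on $R\cap\GL(Z)$. Let $t$ be the diagonal matrix with entries $\pi^{-1}$ on $J$ and $1$ elsewhere, and put $Q_r=t^r(Q\cap G_0)t^{-r}$. By Lemma \ref{lem:st} (3) there are $s_\nu\in\St$ such that, for $r=0$ and hence for all $r$,
\begin{equation}\label{eq:cutoff}
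(t^rs_\nu)\big(\omega_{\gamma y}\wedge\omega_{X_{[n]\setminus J}}\big)=1_{Q_r}(\gamma)\,\sigma_\nu(y)\qquad(\gamma\in Q).
\end{equation}
For $r\geq1$, the Grassmannian $GZ$ is a disjoint union of balls $gQ_rZ$, with $g$ in a finite set $\Gamma_r\subset S_nQ_0$. We take the triples $(g,y^\nu,t^rs_\nu)$ with $g\in\Gamma_r$, for a large $r$.

\emph{Step 2: convergence.}
By \eqref{eq:fraction} and Lemma \ref{lem:idem} there is a constant $C$, independent of $r$ and $g$, with $\|\xi_{g,y^\nu,\lambda}\|\leq C^{|\lambda|}$ for generic $\lambda$. For $\xi\in A^\vee_\lambda$ we have
\[
(t^rs_\nu)\cdot\xi=t^r\big(s_\nu\cdot\pi^{-r\sum_{i\in J}\lambda_i}\,\xi\big).
\]
On the weights of $M$, the difference between $-\sum_{i\in J}\lambda_i$ and $|\lambda|/2$ is bounded. The finitely many $s_\nu$ are continuous on one affinoid of $\CX$, and on it the monomials grow at most exponentially in $|\lambda|$. So \eqref{eq:series} converges for large $r$.

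\emph{Step 3: comparison with $\ell$.}
The space $\CR^j/\CR^{j-1}$ is spanned by the elements $g\gamma\iota_y(m)$ with $g\in\Gamma_r$ and $\gamma\in Q_r$. Only the terms of \eqref{eq:series} with the same $g$ contribute on such an element. Write the Taylor series of $\gamma$ as $\sum_\beta c^\beta x^{(\beta)}$ with $x^{(\beta)}\in\hy$. By \eqref{eq:basic} and \eqref{eq:cutoff}, the value of \eqref{eq:series} is
\[
\sum_\nu\sigma_\nu(y)\sum_\beta c^\beta\,\ell\big(g\iota_{y^\nu}(x^{(\beta)}m)\big)=\sum_\beta c^\beta\,\ell\big(g\,x^{(\beta)}\iota_y(m)\big).
\]
For $r>e$ this equals $\ell(g\gamma\iota_y(m))$ by Taylor's formula on $\CX_e$.
\end{proof}

\subsection{Finite-Dimensional Subquotients}\label{sec:finite}

The idempotents $\epsilon_\lambda$ are not available for the non-generic weights, and we now treat these separately.

For a finite-dimensional space $F$, let $C^j(F)$ be the space of alternating functions $[n]^j\to F$. The complex $(C^\bullet(F),\delta)$ is exact. For $c\in C^j(F)$ and $s\in\St$, define a function on $j$-tuples of lines by
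\[
[s,c](y)=\sum_{|J'|=j}s(\omega_y\wedge\omega^{J'})\,c(J').
\]
Here $\omega^{J'}=\pm\omega_{X_{[n]\setminus J'}}$ is normalized by $\omega_{X_{J'}}\wedge\omega^{J'}=\omega_X$. These functions are locally constant, and we denote their span by $\CI_j(F)=\CI_j(K)\otimes F$. We have
\begin{equation}\label{eq:bracket}
[s,c](X_{J'})=s(\omega_X)\,c(J'),\qquad\delta[s,c]=[s,\delta c].
\end{equation}
For the second identity, contract the vanishing $(n+1)$-form $\omega_{(y_0,\ldots,y_j)}\wedge\omega^{J'}$ with the Euler vector field.

\begin{lemma}\label{lem:smooth}
Let $\phi\in\CI_j(F)$, and let $F_0\supset F_1$ be the spans of the values of $\phi$ and of $\delta\phi$. The cochains $\phi^g\colon J'\mapsto\phi(gX_{J'})$, for $g\in G$, span
\[
\Phi(\phi):=C^j(F_1)+\delta C^{j-1}(F_0).
\]
Moreover $\phi$ is a sum of functions $[s,c]$ with $c\in\Phi(\phi)$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$. By exactness, $\Phi(\phi)$ consists of the $c\in C^j(F_0)$ for which $\delta c$ has values in $F_1$. It thus contains all $\phi^g$. Since $\phi$ is locally constant, the cochain $J'\mapsto\phi(z_{J'})$ is of the form $\phi^g$ for every $n$-tuple $z$ of lines, independent or not.

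Let $|J'|=j-1$. Take $z$ equal to $y_1,\ldots,y_{j-1}$ on $J'$ and to $y_j$ elsewhere. This gives the cochain $\pm\phi(y)\,\delta1_{J'}$, so we obtain all of $\delta C^{j-1}(F_0)$. Now let $|J'|=j$. Take $z$ equal to $y_1,\ldots,y_j$ on $J'$ and to $y_0$ elsewhere. The resulting cochain has the same coboundary as $\pm\delta\phi(y_0,\ldots,y_j)\,1_{J'}$. So we obtain $C^j(F_1)$ as well.

The operator $\kappa\phi=\phi(X_1,-)$ maps $\CI_j(F)$ to $\CI_{j-1}(F)$, and $\phi=\delta\kappa\phi+\kappa\delta\phi$. Here $\kappa\phi\in\CI_{j-1}(F_0)$ and $\kappa\delta\phi\in\CI_j(F_1)$. The last assertion follows from \eqref{eq:bracket}.
\end{proof}

Let $Y\subset Y'\subset M$ be $\hy$-submodules such that $L=Y'/Y$ is finite-dimensional, hence a $\bG$-module, and put $F=L^*$. For $\ell\in\Pi(A(Y))$ define an $F$-valued function $\phi_\ell$ on $j$-tuples of lines by
\[
\phi_\ell(gX_J)(m)=\ell\big(g\,\iota(g^{-1}m)\big)\qquad(g\in G,\ m\in L),
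\]
and by zero on dependent tuples. This is well defined, and it restricts to a symbol on each $j$-dimensional subspace. The map $\ell\mapsto\phi_\ell$ is $G$-equivariant with kernel $\Pi(A(Y'))$. The same formula with $g\in S_n$ identifies the dual of $A(Y')/A(Y)$ with $C^j(F)$, compatibly with the action of $\hy$ on $F$. Let $c_\xi\in C^j(F)$ be the restriction of $\xi\in A(Y)^\perp$. Then
\begin{equation}\label{eq:phi}
\phi_{s\cdot\xi}=[s,c_\xi].
\end{equation}
Indeed, for $\xi\in D_J$ this is \eqref{eq:basic}, and the $S_n$-translates of such $\xi$ span $A(Y)^\perp$.

\begin{lemma}\label{lem:psi}
Let $N\supset A(Y)$ be a Manin submodule and $\Psi_N=\{c_\xi\mid\xi\in N^\perp\}$. For $\ell\in\Pi(N)$ we have $\phi_\ell\in\CI_j(F)$, and $\Psi_N=\sum_{\ell\in\Pi(N)}\Phi(\phi_\ell)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:taylor} to $\ell$. All lifts lie in $A(Y)^\perp$, and only the finitely many weights of $L$ contribute to $\phi_\ell$. So $\phi_\ell\in\CI_j(F)$ by \eqref{eq:phi}.

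A suitable finite sum $\xi\in N^\perp$ of weight components of $\ell|_A$ satisfies $c_\xi=\phi_\ell^1$. The space $\Psi_N$ is stable under the action of $\hy$ on $F$, hence under that of $G$. So it contains $\phi^g_\ell=g\,\phi^1_{g^{-1}\ell}$ for all $g$, and thus $\Phi(\phi_\ell)$. Conversely $c_\xi=\phi^1_{\res\cdot\xi}$.
\end{proof}

For later use, let $A(Y,Y')\subset A(Y')$ be the annihilator of the cocycles in $C^j(F)$.

\begin{lemma}\label{lem:pair}
The space $A(Y,Y')$ is a Manin submodule. If $j\geq1$ and $Y\neq Y'$, it lies strictly between $A(Y)$ and $A(Y')$.
\end{lemma}

\begin{proof}
The space of $\ell\in\Pi(A(Y))$ with $\delta\phi_\ell=0$ is $G$-stable and kills $A(Y,Y')$. By \eqref{eq:bracket} and \eqref{eq:phi} it contains $\res\cdot\xi$ for all $\xi\in A(Y,Y')^\perp$. So its annihilator in $V$ meets $A$ in $A(Y,Y')$. For $1\leq j\leq d$ and $F\neq0$, the cocycles form a non-zero proper subspace of $C^j(F)$.
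\end{proof}

\subsection{Proof of the Density Theorem}

\begin{proposition}\label{prop:key}
Let $N\supset A^{j-1}$ be a Manin submodule. Let $D\subset N^\perp\cap D_J$ be the $\hy$-module generated by the $\xi\circ\epsilon_\lambda$ with $\lambda$ generic and $\xi\in N^\perp_\lambda$. There are a finite-dimensional $\bG$-module $F$ without generic weights and a $G$-equivariant map $\phi$ on $\Pi(N)$, with values in $\CI_j(F)$, such that
\[
\phi\big(\Pi(N)\big)=\phi(\St\cdot N^\perp),\qquad\Ker(\phi)\subset\Pi(N+A^j)+\overline{\textstyle\sum_{w\in S_n}\St\cdot wD}.
\]
\end{proposition}

\begin{proof}
Let $Y$ be the image of $N\cap A_J$ in $M$, so that $A(Y)\subset N$. Let $Y'\supset Y$ be the annihilator of $D$ in $M$. If $\lambda$ is generic and $\eta$ is a linear form on $M_\lambda/Y_\lambda$, then $\eta\circ\epsilon_\lambda$ is a lift of $\eta$ which lies in $D$. Hence $Y'/Y$ has no generic weights, and it is finite-dimensional. We take $F=(Y'/Y)^*$ and $\phi(\ell)=\phi_\ell$. The first assertion follows from Lemmas \ref{lem:smooth} and \ref{lem:psi} and from \eqref{eq:phi}.

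If $\phi_\ell=0$, then all $\ell_{g,y,\lambda}$ vanish on $Y'$. So all lifts in Proposition \ref{prop:taylor} can be taken in $D$. As $D$ is $Q$-stable, the sum \eqref{eq:series} lies in the closure of $\sum_w\St\cdot wD$. This is contained in $\Pi(N)$ by Lemma \ref{lem:perp}. The difference between $\ell$ and the sum therefore lies in $\Pi(N)\cap\Pi^{j+1}=\Pi(N+A^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
For $N\supset A^{j-1}$, the proposition gives $\Pi(N)=\Pi(N+A^j)+\overline{\St\cdot N^\perp}$. The theorem follows by descending induction on $j$, starting from $\Pi(A)=0$.
\end{proof}

\begin{corollary}\label{cor:weight}
Let $f\in V/W(N)$ be a $T$-eigenvector of weight $\lambda$.
\begin{enumerate}
\item For $\nu\neq\lambda$, the space $\St\cdot N^\perp_\nu$ kills $f$.
\item Suppose that $\mathrm{char}(K)=p$, or that $s\mapsto(s\cdot\xi)(f)$ is bounded on $G\,\res$ for each $\xi\in N^\perp_\lambda$. Then $f\in A/N$.
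\end{enumerate}
\end{corollary}

\begin{proof}
For $\xi\in N^\perp_\nu$, the form $s\mapsto(s\cdot\xi)(f)$ transforms under $T$ by the weight $\lambda-\nu$. As $\St$ is smooth, it vanishes for $\nu\neq\lambda$. For $\nu=\lambda$, under the hypothesis of (2), it equals $s(\omega_X)(f_\lambda,\xi)$ by Lemma \ref{lem:st} (4). So $\St\cdot N^\perp$ kills $f-f_\lambda$, and $f=f_\lambda$ by Theorem \ref{thm:density}.
\end{proof}

\section{The Closed Invariant Subspaces of $H^0(\CX,\CE)$}

Let $W\subset V$ be a closed invariant subspace and $N=W\cap A$. We will show that $W=W(N)$. Together with Proposition \ref{prop:manin} this gives the isomorphism in Theorem \ref{thmA}. Description (3) is then Theorem \ref{thm:density}. The set in (2) is closed and invariant and meets $A$ in $N$, so it equals $W(N)$ as well.

\subsection{Local Fields of Positive Characteristic}

\begin{theorem}\label{thm:charp}
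If $\mathrm{char}(K)=p$, then $W=W(N)$.
\end{theorem}

We need three preparations. For a vertex $v=gK^\times G_0$ of the building, let $|f|_v$ be the Gauss norm of $g^{-1}f$ for $f\in\CO(\CX)$, and let $|\omega|_v$ be the Gauss norm of $g^{-1}\omega/\omega_X$ for $\omega\in\Omega^d(\CX)$. These norms take values in $|K|$. They define the topologies of both spaces, because the semistable model of $\CX$ has a reduced special fibre whose components correspond to the vertices \cite{Mu}. The next lemma is a quantitative form of the principle that bounded top forms are determined by their residues, cf.\ \cite{IS,GK}.

\begin{lemma}\label{lem:max}
For each vertex $v$ and $m\geq1$, there are a finite set $\Sigma\subset G\,\res$ and a finite set $\Omega$ of vertices such that every $\omega\in\Omega^d(\CX)$ killed by $\Sigma$ satisfies
\[
|\omega|_v\leq|\pi|^m\max_{v'\in\Omega}|\omega|_{v'}.
\]
\end{lemma}

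\begin{proof}
By translation and iteration we may suppose that $m=1$ and that $v$ is the standard vertex. Take $\Sigma=G_0\,\res$, and let $\Omega$ be the set of vertices of the chambers containing $v$. If the estimate fails, we can scale so that $|\omega|_v=\max_\Omega|\omega|_{v'}=1$. By density we may replace $\omega$ by a rational form with the same property and with $|s(\omega)|<1$ for $s\in\Sigma$. It is a primitive polynomial times $dX$, divided by a product of unimodular linear forms.

The reduction $\bar\omega$ is a non-zero form of degree zero, so it has a pole along some hyperplane. We may assume that this is $X_1=0$. If the pole is simple, we take the residue, which is a form of the same kind in $n-1$ variables, and repeat. Hence, after translating by $G_0$, the lexicographically lowest term of the iterated Laurent expansion of $\bar\omega/\omega_X$ is a multiple of $X^a$, where either $a=0$ or the first non-zero entry of $a$ is negative.

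Consider the monomial norm $\|\cdot\|$ with $\|X_i\|=|\pi|^{\theta^i}$, for a small $\theta>0$. It lies in the same open chamber as $\CC$, so it gives the same Laurent expansions. We have $\omega/\omega_X=cX^a(1+h)$ with $|c|=1$ and $\|h\|<1$. If $a=0$, then $|\res(\omega)|=1$, which is excluded. Otherwise $\|\omega/\omega_X\|>1$. But the logarithm of the monomial norm is affine on the closed chamber for linear forms, and convex for polynomials. So $\|\omega/\omega_X\|\leq\max_\Omega|\omega|_{v'}=1$, a contradiction.
\end{proof}

For $x=\sum s_i\otimes\xi_i\in\St\otimes A^\vee$, we write $x(\omega_X)=\sum s_i(\omega_X)\xi_i$.

\begin{proposition}\label{prop:cartier}
Let $\mathrm{char}(K)=p$. For every $\xi\in N^\perp_\lambda$ there is $x\in\St\otimes A^\vee_\lambda$ which annihilates $W$ and satisfies $x(\omega_X)=\xi$.
\end{proposition}

\begin{proof}
Let $P_r$ and $e_r$ be the idempotents in the hyperalgebra of the $r$-th Frobenius kernel of $T$ which project onto the weights congruent to $0$, respectively to $\lambda$, modulo $p^r$. They commute with multiplication by $p^r$-th powers. We may suppose $A_\lambda\neq0$. Then $V=\CO(\CX)\otimes A_\lambda$, and $e_r$ acts as $P_r\otimes1$.

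We claim that for each vertex $v$ there is a finite set $\Sigma\subset\St$ such that $|P_rf|_v\to0$ whenever $\Sigma$ kills $f\omega_X$. Let $\mathsf C$ be the Cartier operator over the perfect closure of $K$. It commutes with $G$, and on rational forms $\omega=f\omega_X$ it satisfies
\[
P_rf=\big(\mathsf C^r\omega/\omega_X\big)^{p^r}.
\]
The operator $P_r$ preserves $f_0$. Writing $f$ with a $p^r$-th power as denominator shows that it does not increase the Gauss norm. By equivariance we obtain
\[
|\mathsf C^r\omega|_{v'}^{p^r}\leq|\omega|_{v'},\qquad s(\mathsf C^r\omega)^{p^r}=s(\omega)
\]
for all vertices $v'$ and all $s\in G\,\res$. So $\mathsf C^r$ extends to a continuous map $\Omega^d(\CX)\to\Omega^d(\CX)\otimes K^{1/p^r}$ with the same properties. Choose $m$ with $|\pi|^m<|\omega_X|_v$, and take $\Sigma$ and $\Omega$ from Lemma \ref{lem:max}. The estimate there persists over $K^{1/p^r}$, which has an orthogonal basis over $K$. If $\Sigma$ kills $\omega$, it kills $\mathsf C^r\omega$, and
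\[
|P_rf|_v\leq\big(|\pi|^m/|\omega_X|_v\big)^{p^r}\max_{v'\in\Omega}|\omega|_{v'}\longrightarrow0.
\]
This proves the claim.

Now let $a\in A_\lambda$ be orthogonal to $x(\omega_X)$ for all $x\in\St\otimes A^\vee_\lambda$ which annihilate $W$. It suffices to show that $a\in N$. By \eqref{eq:sxi}, all these $x$ kill $a$. So for each finite $\Sigma\subset\St$ there is $f\in W$ such that $a-f$ is killed by $\Sigma\cdot A^\vee_\lambda$. Given finitely many vertices, choose $\Sigma$ according to the claim. Then $a-e_rf=e_r(a-f)$ tends to zero at these vertices. Since $e_rf\in W$ and $W$ is closed, we get $a\in W\cap A=N$.
\end{proof}

For $J'\subset[n]$ let $R_{J'}\subset R$ be the subgroup fixing $X_i$ for $i\notin J'$. Thus $R_J=R\cap H$. Let $\CJ_j$ be the space of locally constant functions on $j$-tuples of lines which restrict to a symbol on each $j$-dimensional subspace. It contains $\CI_j(K)$. The following argument is well known from the theory of principal series modulo $p$ \cite{Vi}.

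\begin{lemma}\label{lem:prop}
Let $\mathrm{char}(K)=p$.
\begin{enumerate}
\item Let $D$ be a vector space with trivial action. Every $TR_{J'}$-stable subspace of $C_c^\infty(R_{J'})\otimes D$ has the form $C_c^\infty(R_{J'})\otimes D'$.
\item Let $F$ be a finite-dimensional $\bG$-module. Every non-zero $G$-subquotient of $\CJ_j\otimes F$ has a non-zero linear form on which $T$ acts by a weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After dividing by the largest possible $D'$, it suffices to show that a non-zero stable subspace contains $C_c^\infty(R_{J'})\otimes\xi$ for some $\xi\neq0$. A non-zero element is supported in a compact open subgroup $R'$. This is a pro-$p$ group, so the $R'$-span of the element contains a non-zero invariant vector $1_{R'}\otimes\xi$. Its $TR_{J'}$-translates span $C_c^\infty(R_{J'})\otimes\xi$.

(2) Order the Schubert cells $RZ_{J'}$ so that the boundary of each cell consists of earlier cells. Filter $\CJ_j$ by the vanishing on all tuples which span a member of the first few cells. Suppose that $\phi$ vanishes over the cells preceding $RZ_{J'}$. Its restriction to $RX_{J'}=R_{J'}X_{J'}$ determines it over this cell, by the Solomon--Tits theorem. The restriction has compact support, because a limit tuple outside $RX_{J'}$ has vanishing $J'$-minor, and so it is dependent or spans a point of the boundary.

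Hence the graded pieces embed $TR$-equivariantly into the spaces $C_c^\infty(RX_{J'})$, which are irreducible by (1). So $\CJ_j\otimes F$ has finite length over $TR$, and its constituents are twists of these spaces by weights. On each of them, evaluation at $X_{J'}$ is a linear form as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Let $W^\perp\subset\Pi(N)$ be the annihilator of $W$, and $\tau=\Pi(N)/W^\perp=(W/W(N))'$. Put $N_j=N+A^{j-1}$, and let $\tau^j$ be the image of $\Pi(N_j)$ in $\tau$. Then $\tau^0=\tau$ and $\tau^{d+1}=0$. We show by descending induction on $j$ that $\tau^j/\tau^{j+1}$ is a subquotient of $\CJ_j\otimes F$, for a finite-dimensional $\bG$-module $F$ without generic weights.

Apply Proposition \ref{prop:key} to $N_j$. Since $W^\perp$ is closed and stable under $G$ and $\hy$, it suffices to show that $s\cdot\xi\in W^\perp$ whenever $s\in\St$, $\lambda$ is generic and $\xi=\xi\circ\epsilon_\lambda\in(N_j^\perp)_\lambda$.

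Let $\mathcal S$ be the space of elements of $\St\otimes D_J$ which annihilate $W$. It is stable under $\hy$ acting on the second factor, hence under $TH$ acting on the second factor. It is also stable under the diagonal action of $TH$. So it is stable under $TH$ acting on the first factor alone. By Lemma \ref{lem:prop} (1), its image in $C_c^\infty(R_J)\otimes D_J$ has the form $C_c^\infty(R_J)\otimes D'$. Composing the element of Proposition \ref{prop:cartier} with $\epsilon_\lambda$ gives $x\in\mathcal S$ with $x(\omega_X)=\xi$. Thus $\xi\in D'$.

Lemma \ref{lem:layer} (1) now yields $s\cdot\xi\in W^\perp+\Pi^{j+1}$. As $s\cdot\xi$ and $W^\perp$ lie in $\Pi(N)$, the class of $s\cdot\xi$ lies in $\tau^{j+1}$. An open subgroup of $T$ acts on this class by the generic weight $-\lambda$. By the induction hypothesis and the smoothness of the $\CJ_i$, the class is zero. This completes the induction.

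In particular $\tau$ has at most countable dimension. So the Fr\'echet space $W/W(N)$ is a projective limit of finite-dimensional spaces, and it is the full algebraic dual of $\tau$. If $\tau\neq0$, then Lemma \ref{lem:prop} (2), applied to the first non-zero graded piece, gives a non-zero weight vector in $W/W(N)$. By Corollary \ref{cor:weight} it lies in $(W\cap A)/N=0$. Hence $\tau=0$.
\end{proof}

\subsection{$p$-adic Fields}

\begin{theorem}\label{thm:char0}
If $\mathrm{char}(K)=0$, then $W=W(N)$.
\end{theorem}

We use the following known results. Since $\CE$ has no higher cohomology, \cite[Thm.\ 1]{Or} (see also \cite[Thm.\ 7.1]{OS}) states that $V^0=M_\emptyset$ and that, for $j\geq1$, the dual of $V^j/V^{j-1}$ is $\CF^G_P(M,\St_j)$. Here $P$ is the maximal parabolic subgroup stabilizing $Z$, the module $M$ lies in the category $\CO^{\mathfrak p}_{\mathrm{alg}}$, and $\St_j$ is the Steinberg representation of $\GL(Z)$.

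By the main theorem of \cite{OS}, the functor $\CF^G_P$ is exact and takes values in admissible representations. For simple $L$ of infinite dimension, $\CF^G_P(L,\St_j)$ is irreducible. For simple $L$ of finite dimension, its length is that of the smooth induction of $\St_j$, which is two \cite{Ca}. Finally, admissible representations form an abelian category, stable under extensions, whose morphisms are strict and whose subobjects are the closed invariant subspaces \cite[\S 6]{ST2}.

For each $j$ choose a composition series of $M$ and form the submodules $A(Y)$. If $j\geq1$ and a step $Y'/Y$ is finite-dimensional, insert $A(Y,Y')$. By Lemmas \ref{lem:layer} and \ref{lem:pair} we get a strictly increasing chain of Manin submodules, and its length is the length of $V$. By Proposition \ref{prop:manin} the associated closed subspaces are distinct, so they form a composition series of $V$.

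If $W\neq W(N)$, then $W/W(N)$ has an irreducible closed invariant subspace. It is isomorphic to $W(N_2)/W(N_1)$ for two consecutive members $N_1\subset N_2$ of the chain. Since $(W\cap A)/N=0$, Theorem \ref{thm:char0} follows from the next proposition.

\begin{proposition}
Every continuous $G$-map $\psi\colon W(N_2)/W(N_1)\to V/W(N)$ sends $N_2/N_1$ into $A/N$.
\end{proposition}

\begin{proof}
For $a\in N_2$ of weight $\lambda$, the Laurent expansion of $\psi(a)$ modulo $N$ has only the term $\bar\psi(a):=\psi(a)_\lambda$. This defines a $\hy$-linear map $\bar\psi\colon N_2/N_1\to A/N$. We have
\begin{equation}\label{eq:local}
\psi(f)_\nu=\bar\psi(f_\nu)\qquad\text{for all }f\in W(N_2)\text{ and all }\nu.
\end{equation}
Indeed, for $f=ga$ with $g\in I$, this follows by applying \eqref{eq:iwahori} to $a$ and to a lift of $\bar\psi(a)$. Such $f$ span a dense subspace by Proposition \ref{prop:manin}.

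\emph{Case 1: $N_2/N_1$ is finite-dimensional.}
Let $a\in N_{2,\lambda}$ and $\xi\in N^\perp_\lambda$. By Corollary \ref{cor:weight} it suffices to show that
\[
\mu(g):=\big((g^{-1}\res)\cdot\xi\big)(\psi(a))=\res\langle\psi(ga),g\xi\rangle
\]
takes only finitely many values. This function is locally constant on $G$ and right $T$-invariant. By \eqref{eq:local} it is a fixed bilinear expression in finitely many Laurent coefficients of $ga$ and $g\xi$.

For a map $\sigma\colon[n]\to[n]$, consider the polydisc of all matrices $g$ for which each $gX_i$ has dominant term $X_{\sigma(i)}$. These finitely many polydiscs meet every coset $gT$. On each of them $\det(g)^m\mu(g)$ is a convergent power series in the entries of $g$, for large $m$. As $\mu$ is locally constant, this series is a constant multiple of $\det(g)^m$. So $\mu$ is constant on the invertible matrices of each polydisc.

\emph{Case 2: $N_1=A(Y)$ and $N_2=A(Y')$, with $L=Y'/Y$ simple and infinite-dimensional.}
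Choose a generic $\lambda$ and $a=\epsilon_\lambda a\in N_{2,\lambda}$ with non-zero class in $L$. It generates $N_2/N_1$ under $\hy$ and $S_n$. So it suffices to show that $f=\psi(a)-\bar\psi(a)$ vanishes. This is an eigenvector of weight $\lambda$ with $\epsilon_\lambda f=f$. By Corollary \ref{cor:weight} (1) and Theorem \ref{thm:density}, we must show that
\[
(s\cdot\xi)(f)=0\qquad\text{for }s\in\St\text{ and }\xi=\xi\circ\epsilon_\lambda\in N^\perp_\lambda.
\]
Since $\epsilon_\lambda A_\lambda\subset A^j$, the space $\St\cdot(N+A^j)^\perp$ kills $f$. Hence so does its closure $\Pi(N+A^j)$. By Lemma \ref{lem:layer} (1), the value $(s\cdot\xi)(f)$ thus depends only on $s|_{R\cap H}$. We may therefore take $s=h\,\res$ with $h\in T(R\cap H)$.

Extend $\xi\circ\bar\psi$ from $N_{2,\lambda}$ to some $\xi'\in A^\vee_\lambda$. After composing with $\epsilon_\lambda$ we have $\xi'\in D_J$. One element of $\hy$ acts as $h^{-1}$ on both $\xi$ and $\xi'$, so $h^{-1}\xi'$ extends $(h^{-1}\xi)\circ\bar\psi$. Using \eqref{eq:local} and \eqref{eq:sxi} we find
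\begin{align*}
(s\cdot\xi)(\psi(a))&=\res\langle\psi(h^{-1}a),h^{-1}\xi\rangle=\res\langle h^{-1}a,h^{-1}\xi'\rangle\\
&=s(\omega_X)\,(a,\xi')=(s\cdot\xi)(\bar\psi(a)).\qedhere
\end{align*}
\end{proof}

This completes the proofs of Theorem \ref{thmA} and Corollary \ref{corC}.

\section{The Filtration of Orlik and Linden}

Let $\CE_0$ be an equivariant bundle, embedded into $\CE=\CO(k)\otimes E$ as in Section \ref{sec:1}, and put $N_0=\CE_0(U)\subset A$. In this section $V^j$, $H_j$ and $\widetilde H_j$ refer to $\CE_0$. After permuting the coordinates, $\BP^{d-j}$ is given by $X_1=\ldots=X_j=0$.

\subsection{Comparison with the Number of Poles}

\begin{lemma}\label{lem:compare}
We have $V^j\cap A=N_0\cap A^j$.
\end{lemma}

\begin{proof}
The filtration $V^\bullet$ comes from the spectral sequence of the fundamental complex \cite[\S 3.1]{Li1}. This complex resolves the constant sheaf on $\BP^d\setminus\CX$. Its $i$-th term consists of locally constant families of sections, indexed by the flags of $i+1$ proper linear subspaces and supported on the smallest member of the flag. That member has codimension at least $i+1$, so $E_1^{-i,q}=0$ for $q\leq i$. Hence $V^j/V^{j-1}$ embeds into $E_1^{-j+1,j}$.

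Evaluation at the flags of coordinate subspaces maps the fundamental complex to the analogous resolution of the constant sheaf on $\BP^d\setminus U$. The latter makes sense in the Zariski topology, and it gives a $T$-stable filtration $\mathrm{Fil}^\bullet$ of $\CE_0(U)$ which is functorial in the underlying sheaf. As before, $\mathrm{Fil}^j/\mathrm{Fil}^{j-1}$ embeds into a direct sum, indexed by coordinate flags, of $S_n$-translates of $H_j$.

The resulting map on $E_1^{-j+1,j}$ is injective. Indeed, distinct coordinate flags are distinct modulo $\pi$, and $H_j$ embeds into the local cohomology with respect to the tubes around $\BP^{d-j}$ \cite[\S 2.5]{Li1}. So $V^j\cap A=\mathrm{Fil}^j\CE_0(U)$. Next, $H^j_{\BP^{d-j}}(\BP^d,-)$ is left exact on vector bundles, since the local cohomology vanishes in degree $j-1$. So $\mathrm{Fil}^j\CE_0(U)=N_0\cap\mathrm{Fil}^jA$. Finally, for $\CO(k)$, the weights of $\mathrm{Fil}^j/\mathrm{Fil}^{j-1}$ have exactly $j$ negative entries. This forces $\mathrm{Fil}^jA=A^j$ for $E=K$, and the general case follows by additivity.
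\end{proof}

\subsection{The Graded Pieces}

Let $1\leq j\leq d$.

\begin{proposition}\label{prop:pairs}
The map $(Y,Y')\mapsto A(Y,Y')$ is an order isomorphism from the set of pairs $Y\subset Y'$ of $\hy$-submodules of $M$ with $\dim Y'/Y<\infty$ onto the set of Manin submodules $N$ with $A^{j-1}\subset N\subset A^j$. Here $Y$ is the intersection of $N/A^{j-1}$ with $M$, and $Y'$ is its projection to $M$.
\end{proposition}

\begin{proof}
Given $N$, define $Y$ and $Y'$ as stated. Thus $Y$ is maximal and $Y'$ is minimal with $A(Y)\subset N\subset A(Y')$. Applying $\epsilon_\lambda$ shows that they agree in generic weights, so $F=(Y'/Y)^*$ is finite-dimensional. By Lemma \ref{lem:psi}, the annihilator of $N/A(Y)$ is $C^j(F_1)+\delta C^{j-1}(F_0)$ for submodules $F_1\subset F_0\subset F$. The maximality of $Y$ gives $F_0=F$, and the minimality of $Y'$ gives $F_1=0$. So $N=A(Y,Y')$.

Conversely, the space of cocycles in $C^j(F)$ lies in no $C^j(F_0)$ with $F_0\neq F$, and it contains no $C^j(F_1)$ with $F_1\neq0$. So the pair is recovered from $A(Y,Y')$. Both maps preserve inclusions, since cocycles are functorial in $F$.
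\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} and Lemma \ref{lem:compare}, the closed invariant subspaces of $V^j/V^{j-1}$ correspond to the Manin submodules between $N_0\cap A^{j-1}$ and $N_0\cap A^j$. Adding $A^{j-1}$ identifies these with the Manin submodules between $A^{j-1}$ and $A^{j-1}+N_0\cap A^j$. Let $(Y_0,Y_0')$ be the pair of the latter module. For (1) we must show that $(Y_0,Y_0')=(\widetilde H_j,H_j)$ inside $M=H^j_{\BP^{d-j}}(\BP^d,\CE)$.

Local cohomology along $\BP^{d-j}$ is computed by the alternating \v{C}ech cochains for the standard covering which vanish on the subsets of $J$. A class in $H_j$ is thus given by a \v{C}ech $j$-cocycle $c$ of $\CE_0$. In $\CE$ it is a coboundary, say $c=\delta b$, and its image in $M$ is the class of $b_J$. In particular $\widetilde H_j$ is the image of $N_0\cap A_J$. For $i\notin J$, the section $c_{J\cup\{i\}}$ lies in $N_0\cap A^j$ and has $J$-component $\pm b_J$. So $H_j\subset Y_0'$.

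For the reverse inclusion, embed $\CE/\CE_0$ into some $\CO(k')\otimes E'$ with $k'\geq0$. The resulting map on $\CE$ is a matrix of polynomials, so it respects the decomposition of $A^j/A^{j-1}$. It kills $N_0$, and its kernel on $M$ is $H_j$ by left exactness. Hence $Y_0'=H_j$.

Clearly $\widetilde H_j\subset Y_0$. Conversely, let $a\in N_0\cap(A_J+A^{j-1})$ have class $m\in M$. Let $g$ fix $X_i$ for $i\in J$ and send $X_i$ to $X_i+\pi^{-1}X_1$ for $i\notin J$. The term $\pi^{-1}X_1$ is dominant. Therefore the Laurent coefficients of elements of $gA$ lie in $A_J$, and those of elements of $gA^{j-1}$ lie in $A^{j-1}$. Also $gA_J=A_J$. So a finite sum of Laurent coefficients of $ga$ is an element of $N_0\cap A_J$ with class $gm$. Thus $gm\in\widetilde H_j$, and hence $m\in\widetilde H_j$. This proves (1), and (2) is immediate from it.

A splitting of \eqref{eq:linden} would realise $H^j(\BP^d,\CE_0)\otimes v_j'$ as a closed invariant subspace of $V^j/V^{j-1}$. As $v_j$ is smooth, only finitely many weights occur in this subspace. So the corresponding $Y'$ is finite-dimensional. For (3) it thus suffices to see that $M$ has no non-zero finite-dimensional submodule. Contracting with $E^*$ reduces this to $E=K$. In that case a monomial $X^a\in M$ has $a_1<0$, and
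\[
x_{n1}^{(m)}X^a=\binom{a_1}{m}X^a(X_n/X_1)^m
\]
is non-zero in $M$ for infinitely many $m$.
\end{proof}

\end{document}
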